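\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[left=2cm,right=2cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\GbE}{\mathrm{G}\beta\mathrm{E}}
\newcommand{\ii}{\mathrm{i}}

\title{\bf A short proof of the outlier theorems\\ for deformed inhomogeneous random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geng, Liu and Zou proved two theorems on low-rank perturbations of random matrices with a symmetric stochastic variance profile: an almost sure BBP transition for sub-Gaussian entries, and a limit law for the outliers when the entries are Gaussian. Their argument expands large powers of the deformed matrix in ribbon graphs. We give a short resolvent proof of both theorems at full strength. For the fluctuations, one integration by parts identity determines the mean, the variance and the Gaussian limit of the resolvent entries. The proof also weakens the sparsity hypothesis of the fluctuation theorem from $\sigma_N^*\log N\to0$ to the sharp condition $\sigma_N^*\sqrt{\log N}\to0$, where $(\sigma_N^*)^2$ is the largest entry of the variance profile.
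\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Deformed Wigner matrices}

Sums of a deterministic matrix and a random one have been studied at least since Dyson's Brownian-motion model \cite{Dyson}. A deterministic part of low rank does not affect the limiting spectral distribution of a normalized Wigner matrix, which remains the semicircle law
\begin{equation}
\mu_{\rm sc}(dx)=\frac1{2\pi}\sqrt{4-x^2}\,1_{\{|x|\le2\}}\,dx .
\end{equation}
It can, however, pull a few eigenvalues away from $[-2,2]$. An eigenvalue $a$ of the perturbation with $|a|>1$ produces an outlier near
\begin{equation}
\rho_a:=a+\frac1a ,
\end{equation}
a formula that goes back to Jones, Kosterlitz and Thouless \cite{JKT} and to F\"uredi and Koml\'os \cite{FK}. The change of behaviour at $|a|=1$ is called the BBP transition, after the work of Baik, Ben Arous and P\'ech\'e \cite{BBP} on sample covariance matrices. For Wigner matrices it is understood at two levels.
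\begin{itemize}
\item[\bf(I)] {\bf Law of large numbers.} The eigenvalue associated with $a>0$ tends to $2$ if $a\le1$ and to $\rho_a$ if $a>1$ \cite{Peche,CDF09,BGN}.
\item[\bf(II)] {\bf Fluctuations.} If $a>1$ has multiplicity $q$, then on the scale $N^{-1/2}$ the $q$ outliers behave like the eigenvalues of a $q\times q$ random matrix. Its law may depend on the entry distribution and on the eigenvectors of the perturbation \cite{CDF09,CDF12,BGM,PRS,KY}.
\end{itemize}

\subsection{Inhomogeneous random matrices}

In an inhomogeneous random matrix (IRM) $H_N$, the entries have unequal variances $\sigma_{xy}^2$, most of which may vanish. Band matrices and weighted regular graphs are the standard examples. When the variances in each row sum to one, sparsity is measured by
\begin{equation}
\sigma=\sigma_N^*:=\max_{x,y}\sigma_{xy}.
\end{equation}
For sub-Gaussian entries, the condition
\begin{equation}\label{sharp}
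\sigma\sqrt{\log N}\to0
\end{equation}
ensures that $H_N$ has no outliers of its own, and in general it cannot be relaxed \cite{BvH,ASTY}.

Laws of large numbers for deformed IRM were obtained by Au \cite{Au} for band matrices and by Bandeira, Cipolloni, Schr\"oder and van Handel \cite{BCSvH} in a very general setting, under conditions stronger than \eqref{sharp}. Geng, Liu and Zou \cite{GLZ} proved the analogue of (I) under \eqref{sharp}, and also allowed the rank to grow. For Gaussian entries they proved the analogue of (II) under the condition $\sigma\log N\to0$. Recently Geng, He, Liu and Zou \cite{GHLZ} simplified and generalized the law of large numbers for fixed rank. For the fluctuations, the only proof known to us is the diagrammatic one in \cite{GLZ}; we have not seen the separate paper on fluctuations mentioned in \cite{GHLZ}. This leaves two questions, and we answer both affirmatively.
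\begin{itemize}
\item {\bf Question 1.} {\it Can both theorems of \cite{GLZ} be proved without expanding large powers of the deformed matrix?}
\item {\bf Question 2.} {\it Does the fluctuation theorem hold under \eqref{sharp}?}
\end{itemize}

\subsection{Models and main results}

The model is that of \cite[Definition 1.1]{GLZ}. We usually omit the subscript $N$. The eigenvalues of a Hermitian matrix $B$ are written $\lambda_1(B)\ge\lambda_2(B)\ge\cdots$, and $B_S$ is its principal submatrix on an index set $S$.

\begin{definition}[Deformed IRM]\label{def}
Let $H=(\sigma_{xy}W_{xy})_{x,y=1}^N$ and $X=H+A$, where $W$ and $A$ are both real symmetric ($\beta=1$) or both complex Hermitian ($\beta=2$), and the following hold.
\begin{itemize}
\item[\bf(A1)] ({\bf Wigner matrix}) The variables $W_{xy}$, $x\le y$, are independent, and each has the same law as its negative. We have $\E W_{xx}^2=2/\beta$. For $x\ne y$ we have $\E|W_{xy}|^2=1$, and $\E W_{xy}^2=0$ if $\beta=2$. For a fixed $\gamma$ and all $x,y$,
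\[
\E|W_{xy}|^{2n}\le\gamma^{n-1}(2n-1)!!,\qquad n\ge2 .
\]
The Gaussian case is denoted by $W_{\GbE_N}$.
\item[\bf(A2)] ({\bf Transition matrix}) The $\sigma_{xy}$ are nonnegative, and $P=(\sigma_{xy}^2)$ is symmetric with all row sums equal to $1$.
\item[\bf(A3)] ({\bf Rank-$r$ perturbation}) The matrix $A$ is deterministic and vanishes outside $S\times S$, where $S=\{m_1,\dots,m_r\}$ has $r\ge1$ elements. We put $\widetilde A=A_S$.
\end{itemize}
\end{definition}

\begin{theorem}[BBP transition]\label{thm:LLN}
Let $X$ be as in Definition \ref{def}, with $r=r_N$ satisfying $r\sigma\sqrt{\log N}\to0$. List the positive eigenvalues of $A$ as $a_1\ge a_2\ge\cdots$ and the negative ones as $a_{-1}\le a_{-2}\le\cdots$, and continue both lists by zeros. Fix $j\ge1$ and suppose that $a_j$ and $a_{-j}$ do not depend on $N$ for large $N$. Then, almost surely,
\begin{equation}
\lambda_j(X)\to\begin{cases}2,&a_j\le1,\\ \rho_{a_j},&a_j>1,\end{cases}
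\qquad
\lambda_{N+1-j}(X)\to\begin{cases}-2,&a_{-j}\ge-1,\\ \rho_{a_{-j}},&a_{-j}<-1.\end{cases}
\end{equation}
\end{theorem}

The fluctuations near $\rho_a$, $a>1$, depend on the profile only through the symmetric matrix
\begin{equation}\label{Theta}
\Theta:=\sigma^{-2}\sum_{k\ge1}a^{2-2k}P^k .
\end{equation}
Its entries lie between $0$ and $a^2/(a^2-1)$, since $0\le(P^k)_{xy}\le\sigma^2$.

\begin{theorem}[Fluctuations of outliers]\label{thm:main}
Let $X$ be as in Definition \ref{def} with $W=W_{\GbE_N}$, and assume \eqref{sharp}. Let $r$ and $\widetilde A=U^*\operatorname{diag}(a_1,\dots,a_r)U$ be fixed, where $U$ is orthogonal or unitary and
\[
a=a_1=\dots=a_q>a_{q+1}\ge\dots\ge a_r,\qquad a>1 .
\]
Let $Q$ consist of the first $q$ rows of $U$.
\begin{itemize}
\item[\rm(i)] If $\widetilde\Theta_{ij}:=\lim_N\Theta_{m_im_j}$ exists for all $i,j\le r$, then the vector
\begin{equation}\label{rescaled}
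\Big(\frac{a^2}{(a^2-1)\sigma}\big(\lambda_j(X)-\rho_a\big)\Big)_{j=1}^q
\end{equation}
converges in law to the ordered eigenvalues of $Z_\beta=Q\,\Xi\,Q^*$, where $\Xi=\big(\widetilde\Theta_{ij}^{1/2}\big)\circ W_{\GbE_r}$ and $\circ$ is the entrywise product.
\item[\rm(ii)] The hypothesis of {\rm(i)} holds whenever the following limits exist:
\begin{align*}
g_{ij}&=\lim_N\sigma^{-2}\Big(\sum_{k\ge2}a^{2-2k}(P^k)_{m_im_j}-\delta_{ij}a^{-2}(P^2)_{m_im_j}\Big),
&\widetilde\sigma_{ij}&=\lim_N\frac{\sigma_{m_im_j}}{\sigma},\\
\tau_i&=\lim_N(a\sigma)^{-2}\sum_y\sigma_{m_iy}^4\,\E|W_{m_iy}|^4,
&\chi_i&=\lim_N(a\sigma)^{-2}\sum_y\sigma_{m_iy}^4 .
\end{align*}
In that case $Z_\beta$ has the law of $Q(H_{\rm ID}+H_{\rm Gaussian}+H_{\rm Diag})Q^*$. Here the three matrices are independent, $H_{\rm ID}$ has the law of $(\widetilde\sigma_{ij})\circ W_{\GbE_r}$, $H_{\rm Gaussian}$ has the law of $(\sqrt{g_{ij}})\circ W_{\GbE_r}$, and $H_{\rm Diag}$ is diagonal with independent $\mathcal N(0,\tau_i-\chi_i)$ entries.
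\end{itemize}
\end{theorem}

\begin{remark}(Sparsity assumption)
Theorem \ref{thm:LLN} is \cite[Theorem 1.2]{GLZ}. Theorem \ref{thm:main} contains \cite[Theorem 1.3]{GLZ}, which assumes in addition that $\sigma\log N\to0$ and $a_r\ge-a$. The authors of \cite{GLZ} suggested in their Remark 1.1 that the first of these conditions might be only technical.
\end{remark}

\begin{remark}(Entry distributions)
As in \cite{GLZ}, the fluctuation theorem concerns Gaussian entries and $a>1$. The law of large numbers in \cite{GHLZ} allows heavier tails, asymmetric entries and arbitrary eigenvectors of $A$, none of which we treat. It is stated for fixed rank, whereas $r$ may grow in Theorem \ref{thm:LLN}.
\end{remark}

\subsection{Applications}

{\bf Model 1: Random band matrices.} On a $d$-dimensional discrete torus with $N$ sites, a continuous compactly supported profile of bandwidth $b_N$ has $\sigma^2\asymp b_N^{-d}$. The sparsity condition of Theorem \ref{thm:main} is then $b_N^d\gg\log N$, in place of $b_N^d\gg\log^2N$ in \cite{GLZ}.

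\medskip\noindent
{\bf Model 2: Regular graphs.} If $P$ is the transition matrix of the simple random walk on a $\kappa$-regular graph, then $\sigma^2=1/\kappa$ and the condition is $\kappa\gg\log N$.

\medskip\noindent
{\bf Model 3: GOE and GUE.} If $P_{xy}=1/N$, then $\Theta_{xy}=a^2/(a^2-1)$. For $q=1$ we recover the classical limit $\mathcal N\big(0,\frac2\beta(1-a^{-2})\big)$ for $\sqrt N(\lambda_1(X)-\rho_a)$.

\subsection{Method and structure}

Let $G(z)=(z-H)^{-1}$. The perturbation enters only through a fact of linear algebra: for $\lambda>\lambda_1(H)$, the number of eigenvalues of $X$ above $\lambda$ is the number of positive eigenvalues of $\widetilde A-(G(\lambda)_S)^{-1}$. The main theorems therefore reduce to two statements about the undeformed matrix.

\begin{theorem}\label{thm:block}
Assume {\rm(A1)}, {\rm(A2)} and $r\sigma\sqrt{\log N}\to0$, where $r=r_N\ge1$. Almost surely, for every real function $f$ continuous on a neighbourhood of $[-2,2]$,
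\begin{equation}
\max_{1\le|T|\le r}\Big\|f(H)_T-\Big(\int f\,d\mu_{\rm sc}\Big)I\Big\|\to0 .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:wick}
Assume {\rm(A2)}, \eqref{sharp} and $W=W_{\GbE_N}$. Fix $a>1$ and set
\begin{equation}\label{Y}
Y:=\frac{a^2}{\sigma}\Big(G\big(\rho_a+\ii/N\big)-\frac1aI\Big).
\end{equation}
Then for each fixed $n$, uniformly in the indices,
\begin{equation}
\E\prod_{l=1}^nY_{x_ly_l}=\E\prod_{l=1}^n\Theta_{x_ly_l}^{1/2}W_{x_ly_l}+O(\sigma).
\end{equation}
\end{theorem}

The argument has three steps. Each adapts a known technique, whose source we indicate.
\begin{itemize}
\item[] {\bf Step (i). Spectral norm.} We bound $\|H\|$ by the comparison of Bandeira and van Handel \cite[Proposition 2.1]{BvH}; see also \cite{ASTY,GHLZ}. Under (A1) the constant $\gamma$ is absorbed into the size of the comparison matrix, so no truncation is needed.

\item[] {\bf Step (ii). Location of outliers.} Theorem \ref{thm:block} comes from the usual Schur complement proof of the semicircle law (see \cite{BGK}), used only for $\operatorname{Im}z\ge2$, where stability is immediate. The passage from outliers to a block of the resolvent is classical \cite{CDF09,BGN,BGM,KY}. For Wigner matrices, the counterpart of Section \ref{sec:final} is \cite[Proposition 1.1]{PRS}.

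\item[] {\bf Step (iii). Gaussian limit.} We use one integration by parts identity, \eqref{master} below, three times. Tested against $1$, it gives the mean of $G$. Tested against a product of entries of $Y$, it gives Wick's recursion with an unknown variance. Tested against one entry, it gives a linear equation for that variance. Integration by parts for resolvents goes back at least to \cite{KKP}. Lytova and Pastur \cite{LP} combined it with the Poincar\'e inequality to study entries of functions of the GOE and GUE, and Wick-type moment recursions appear for example in \cite{HK}. The variance equation is a simple case, away from the spectrum, of the $T$-equation of Erd\H os, Knowles, Yau and Yin \cite{EKYY}; see also \cite{HM,BDH}.
\end{itemize}

\noindent{\bf Comparison with existing proof strategies.}
The proof in \cite{GLZ} computes mixed moments of $\tr X^k$ with $k$ of order $1/\sigma$. It requires ribbon graphs with boundary, their contraction and enumeration, a domination by a deformed GOE, the limit of each diagram, and a return from Laplace transforms to correlation measures. None of these is used here. In that approach the bulk contributes about $N(2/\rho_a)^k$ to the normalized trace, which leads to the condition $\sigma\log N\to0$. In Step (iii) all moments have fixed order and all errors are powers of $\sigma$. The profile needs no geometric assumption, because $(I-a^{-2}P)^{-1}$ is bounded on $\ell^\infty$ uniformly over stochastic matrices $P$.

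For the law of large numbers, \cite{GHLZ} uses truncation, the moment bound of \cite{LvHY}, a separately quoted semicircle law, an isotropic law for polynomials and Rouch\'e's theorem. In the setting of \cite{GLZ}, one Schur complement estimate supplies both the semicircle law and the block estimate. Counting positive eigenvalues replaces counting zeros and works unchanged for growing $r$.

Apart from textbook linear algebra and probability, we quote only the bound \eqref{gauss} on the norm of a homogeneous Gaussian matrix, the Hoeffding and Bernstein inequalities \eqref{hoeffding}--\eqref{bernstein}, and the Gaussian Poincar\'e inequality \eqref{pisier}. No result of \cite{GLZ} or \cite{GHLZ} is used.

\medskip\noindent{\bf Organization and notation.}
Section \ref{sec:upper} contains two upper bounds. Section \ref{sec:BBP} proves Theorems \ref{thm:block} and \ref{thm:LLN}, and Section \ref{sec:fluct} proves Theorems \ref{thm:wick} and \ref{thm:main}. Throughout, \eqref{sharp} holds and $N$ is large. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ and $\|\cdot\|_{\HS}$ for the operator and Hilbert--Schmidt norms, and $\|\cdot\|_p$ for the $L^p$ norm of a random variable. Constants may depend on $\gamma$ and $a$. We set $D_x=\operatorname{diag}(P_{x1},\dots,P_{xN})$. By (A2),
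\begin{equation}\label{D}
\tr D_x=1,\qquad\|D_x\|\le\sigma^2,\qquad\|D_x\|_{\HS}\le\sigma,\qquad N^{-1}\le\sigma^2 .
\end{equation}
The Stieltjes transform $s(z)=\int(z-x)^{-1}\mu_{\rm sc}(dx)$ satisfies
\begin{equation}\label{s}
\frac1{s(z)}=z-s(z),\qquad s(\rho_b)=\frac1b,\qquad -s'(\rho_b)=\frac1{b^2-1}\qquad(b>1).
\end{equation}

\section{Upper bound estimates}\label{sec:upper}

\subsection{The spectral norm}

Let $\Gamma_M$ be the real symmetric $M\times M$ matrix with independent $\mathcal N(0,1)$ entries on and above the diagonal. Slepian's lemma and Gaussian concentration give \cite[Lemma 2.2]{BvH}
\begin{equation}\label{gauss}
\E\|\Gamma_M\|^{2k}\le\big(2\sqrt M+2\sqrt{2k}\big)^{2k},\qquad k\ge2 .
\end{equation}

\begin{proposition}\label{prop:norm}
For all fixed $\epsilon,L>0$ and large $N$, we have $\PP(\|H\|>2+\epsilon)\le N^{-L}$. In particular, $\limsup\|H\|\le2$ almost surely.
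\end{proposition}

\begin{proof}
We may assume $\gamma\ge2$. Put $d=\lfloor1/(\gamma\sigma^2)\rfloor$, so that $d/\log N\to\infty$. By (A1), for $n\ge1$,
\begin{equation}\label{edge}
\E|H_{xy}|^{2n}\le(2n-1)!!\,d^{-n},
\qquad\text{and}\qquad
\E|H_{xy}|^{2n}\le(2n-1)!!\,d^{1-n}P_{xy}\quad\text{if }x\ne y .
\end{equation}
Expand $\E\tr H^{2k}$ over closed walks of length $2k$. By symmetry, a walk contributes only if it traverses each of its unordered edges $e$, loops included, an even number $2n_e$ of times. Its contribution then has modulus at most $\prod_e\E|H_e|^{2n_e}$.

Group these walks by their shape $\pi$, obtained by relabelling the vertices in order of first appearance. Let $\ell(\pi)\le k+1$ be the number of vertices, and put $\omega(\pi)=\prod_e(2n_e-1)!!$. Use the second bound in \eqref{edge} on the $\ell(\pi)-1$ edges of a spanning tree of $\pi$, and the first bound on the other edges. Summing from the leaves inwards, the product of the factors $P_{xy}$ along the tree sums to $N$ over all labellings. Hence
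\[
\E\tr H^{2k}\le Nd^{-k}\sum_\pi\omega(\pi)\,d^{\ell(\pi)-1}.
\]
For $M=d+k$, the same expansion gives
\[
M\,\E\|\Gamma_M\|^{2k}\ge\E\tr\Gamma_M^{2k}=\sum_\pi\omega(\pi)\,M(M-1)\cdots(M-\ell(\pi)+1)\ge M\sum_\pi\omega(\pi)\,d^{\ell(\pi)-1}.
\]
By \eqref{gauss}, it follows that $\E\|H\|^{2k}\le N\big(2\sqrt{1+k/d}+2\sqrt{2k/d}\big)^{2k}$. Choose $\log N\ll k\ll d$. The bound becomes $N(2+o(1))^{2k}$, and Markov's inequality and the Borel--Cantelli lemma finish the proof.
\end{proof}

\subsection{Linear and quadratic forms}

Let $\xi_u$ be independent centered complex variables, let $c$ be a deterministic vector, and let $p\ge2$. We use the Hoeffding and Bernstein inequalities in the form
\begin{align}
\Big\|\sum_uc_u\xi_u\Big\|_p&\le CK\sqrt p\,|c|&&\text{if }\|\xi_u\|_t\le K\sqrt t\text{ for all }u\text{ and }t\ge2,\label{hoeffding}\\
\Big\|\sum_uc_u\xi_u\Big\|_p&\le CK\big(\sqrt p\,|c|+p\max_u|c_u|\big)&&\text{if }\|\xi_u\|_t\le Kt\text{ for all }u\text{ and }t\ge2.\label{bernstein}
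\end{align}
These are the tail bounds of \cite[Theorems 2.6.3 and 2.8.2]{Ver}, integrated and applied to real and imaginary parts. The next lemma is a weak Hanson--Wright inequality, proved by decoupling as in \cite{RV}. We include the proof because the real and imaginary parts of $W_{xy}$ may be dependent.

\begin{lemma}\label{lem:forms}
Let $h$ be the $x$-th column of $H$ with its $x$-th entry replaced by $0$. If $b$ and $B$ are deterministic with $|b|\le1$ and $\|B\|\le1$, then for $2\le p\le\sigma^{-2}$,
\begin{equation}
\|h^*b\|_p+\Big\|h^*Bh-\sum_{u\ne x}P_{xu}B_{uu}\Big\|_p\le C\sigma\sqrt p .
\end{equation}
\end{lemma}

\begin{proof}
The bound on $h^*b$ is \eqref{hoeffding}. By \eqref{bernstein} and \eqref{D}, the diagonal part $\sum_{u\ne x}P_{xu}B_{uu}(|W_{ux}|^2-1)$ has $L^p$ norm at most $C(\sigma\sqrt p+\sigma^2p)\le 2C\sigma\sqrt p$. The case $B=I$ shows that $|h|$ is bounded in $L^p$ by a constant.

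For a set $J$ of indices, let $h_J$ be $h$ with the coordinates outside $J$ set to zero. The off-diagonal part $\sum_{u\ne v}\bar h_uB_{uv}h_v$ is the average of $4h_J^*Bh_{J^c}$ over all $2^N$ sets $J$. Conditioning on $h_{J^c}$ and using \eqref{hoeffding}, we get $\|h_J^*Bh_{J^c}\|_p\le C\sigma\sqrt p\,\big\||h|\big\|_p$. Minkowski's inequality concludes the proof.
\end{proof}

\section{BBP transition}\label{sec:BBP}

We first estimate the entries of the resolvent far from the real axis, and then count the eigenvalues of $X$.

\subsection{Proof of Theorem \ref{thm:block}}

Fix $z$ with $\operatorname{Im}z\ge2$, and write $G=G(z)$, $s=s(z)$ and $\psi=\sigma\sqrt{\log N}$. Let $G^{(x)}$ be the resolvent of $H$ with row and column $x$ removed, padded with zeros. It is independent of the vector $h$ of Lemma \ref{lem:forms}, and $\|G\|,\|G^{(x)}\|,|s|\le\frac12$. Block inversion shows that $G-G^{(x)}$ has rank one and that
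\begin{equation}\label{schur}
\frac1{G_{xx}}=z-H_{xx}-h^*G^{(x)}h,\qquad G_{xy}=G_{xx}\,h^*G^{(x)}e_y\quad(y\ne x).
\end{equation}
In particular, $|\tr D_x(G-G^{(x)})|\le\sigma^2$.

Take $p=\log N$. By (A1) and Lemma \ref{lem:forms}, each of the variables
\[
H_{xx},\qquad h^*G^{(x)}e_y,\qquad h^*G^{(x)}h-\tr D_xG^{(x)}
\]
has $L^p$ norm at most $C\psi$. Each therefore exceeds $e^4C\psi$ in modulus with probability at most $N^{-4}$. There are $O(N^2)$ of them, so by the Borel--Cantelli lemma they are almost surely all $O(\psi)$. Now \eqref{schur} gives $G_{xy}=O(\psi)$ for $x\ne y$ and, together with \eqref{s},
\[
G_{xx}-s=sG_{xx}\Big(\frac1s-\frac1{G_{xx}}\Big)=sG_{xx}\Big(\sum_wP_{xw}(G_{ww}-s)+O(\psi)\Big).
\]
Since $|sG_{xx}|\le\frac14$, taking the maximum over $x$ yields
\begin{equation}\label{entry}
\max_{x,y}|G_{xy}(z)-s(z)\delta_{xy}|=O(\psi)\qquad\text{almost surely}.
\end{equation}

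Fix an outcome for which $\limsup\|H\|\le2$ and \eqref{entry} holds at all the points $z_n=(2+1/n)\ii$. Let $\mathbf u_N$ be any unit vectors with at most $r$ nonzero coordinates, and let $\nu_N$ be the spectral measure of $H$ at $\mathbf u_N$. Its Stieltjes transform at $z_n$ is
\[
\mathbf u_N^*G(z_n)\mathbf u_N=s(z_n)+O(r\psi)\to s(z_n).
\]
Every neighbourhood of $[-2,2]$ eventually contains the support of $\nu_N$. Since the $z_n$ accumulate at $2\ii$, the only possible weak limit point of $(\nu_N)$ is $\mu_{\rm sc}$. Thus $\mathbf u_N^*f(H)\mathbf u_N\to\int f\,d\mu_{\rm sc}$. The norm of a Hermitian matrix is attained by its quadratic form, so a suitable choice of $\mathbf u_N$ proves the theorem.\qed

\subsection{Proof of Theorem \ref{thm:LLN}}

\begin{lemma}\label{lem:count}
If $\lambda>\lambda_1(H)$, the number of eigenvalues of $X$ greater than $\lambda$ equals the number of positive eigenvalues of
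\begin{equation}
R(\lambda):=\widetilde A-\big(G(\lambda)_S\big)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
The matrices $\lambda-H$ and $\lambda-X$ have the same positive definite block on $S^c$. Its Schur complement in $\lambda-H$ is $(G(\lambda)_S)^{-1}$, so its Schur complement in $\lambda-X$ is $-R(\lambda)$. Hence $\lambda-X$ is congruent to the direct sum of that block and $-R(\lambda)$. Apply Sylvester's law of inertia.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LLN}]
We work on the almost sure event given by Proposition \ref{prop:norm} and Theorem \ref{thm:block}. For $b>1$, the choice $f(x)=(\rho_b-x)^{-1}$ gives $\|G(\rho_b)_S-b^{-1}I\|\to0$, and therefore
\[
\|R(\rho_b)-(\widetilde A-bI)\|\to0 .
\]
By Weyl's inequality and Lemma \ref{lem:count}, we eventually have $\lambda_j(X)>\rho_b$ if $b<a_j$, and $\lambda_j(X)\le\rho_b$ if $b>a_j$. For $a_j>1$ this proves $\lambda_j(X)\to\rho_{a_j}$. For $a_j\le1$, letting $b\downarrow1$ gives $\limsup\lambda_j(X)\le2$.

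For the matching lower bound, average Theorem \ref{thm:block} over singletons $T$ to get $N^{-1}\tr f(H)\to\int f\,d\mu_{\rm sc}$. So for each $\epsilon>0$, a positive proportion of the eigenvalues of $H$ exceed $2-\epsilon$. Interlacing gives $\lambda_j(X)\ge\lambda_{j+r}(H)$, and $r=o(N)$ by \eqref{D}. Hence $\liminf\lambda_j(X)\ge2$. The smallest eigenvalues are treated by applying the result to $-X$.
\end{proof}

\section{Fluctuations of outliers}\label{sec:fluct}

In this section $W=W_{\GbE_N}$, $z=\rho_a+\ii/N$ and $G=G(z)$. We write $\xi=\cO(\epsilon)$ if $\|\xi\|_p\le C_p\epsilon$ for every fixed $p$, uniformly in all matrix indices. By H\"older's inequality, such bounds can be multiplied. We always have $\|G\|\le N$, and $\|G\|\le2/(\rho_a-2)$ when $\|H\|\le(2+\rho_a)/2$. Proposition \ref{prop:norm} therefore gives
\begin{equation}\label{Gbound}
\|G\|=\cO(1).
\end{equation}

\subsection{Concentration and integration by parts}

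Write $H=\sum_n\zeta_nK_n$, with one standard real Gaussian $\zeta_n$ for each independent real component of $H$. The deterministic matrices $K_n$ are orthogonal in the Hilbert--Schmidt inner product, and $\|K_n\|_{\HS}\le\sqrt2\sigma$. Let $F$ be a polynomial in the entries of $G$. We regard it as a holomorphic function of the $N^2$ entries of $H$, and denote its derivative in a complex direction $K$ by $dF[K]$; thus $dG[K]=GKG$. For fixed $N$, both $F$ and its gradient are bounded functions of $\zeta$.

The Gaussian Poincar\'e inequality in $L^p$ \cite[Theorem 2.2]{Pisier} states that for any such function and $p\ge1$,
\begin{equation}\label{pisier}
\|F-\E F\|_p\le C_p\big\||\nabla_\zeta F|\big\|_p,
\end{equation}
with $C_p$ depending only on $p$. By Bessel's inequality, it implies that
\begin{equation}\label{poincare}
\|F-\E F\|_p\le C_p\,\sigma\,\|\Lambda\|_p\qquad\text{whenever }|dF[K]|\le\Lambda\|K\|_{\HS}\text{ for all }K .
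\end{equation}

Next, put $\theta=2-\beta$. The covariance of $H$, diagonal entries included, is
\begin{equation}
\E[H_{xy}H_{uv}]=P_{xy}\,c_{xy,uv},\qquad c_{xy,uv}:=\delta_{xv}\delta_{yu}+\theta\,\delta_{xu}\delta_{yv}.
\end{equation}
Gaussian integration by parts therefore reads $\E[H_{xw}F]=P_{xw}\E[\partial_{xw}F]$, where $\partial_{xw}F:=dF[e_we_x^*+\theta e_xe_w^*]$. Explicitly,
\begin{equation}\label{deriv}
\partial_{xw}G_{uv}=G_{uw}G_{xv}+\theta\,G_{ux}G_{wv}.
\end{equation}
Multiply the identity $zG_{xy}-\delta_{xy}=\sum_wH_{xw}G_{wy}$ by $F$ and integrate by parts. Since $G$ is symmetric when $\theta=1$, we obtain
\begin{equation}\label{master}
\E\Big[\Big((z-\tr D_xG)\,G_{xy}-\delta_{xy}-\theta\,(GD_xG)_{xy}\Big)F\Big]=\sum_wP_{xw}\,\E\big[G_{wy}\,\partial_{xw}F\big].
\end{equation}
By \eqref{D} and \eqref{Gbound}, $\|GD_xG\|=\cO(\sigma^2)$. In particular, the numbers
\begin{equation}\label{V}
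V_{xy}:=\frac{a^2}{\sigma^2}\,\E(GD_xG)_{yy}=\frac{a^2}{\sigma^2}\sum_wP_{xw}\,\E[G_{wy}G_{yw}]
\end{equation}
are uniformly bounded.

\begin{lemma}\label{lem:conc}
We have
\begin{equation}
G_{xy}=\frac{\delta_{xy}}a+\cO(\sigma),\qquad
\tr D_xG=\frac1a+\cO(\sigma^2),\qquad
(GD_xG)_{uy}=\frac{\sigma^2}{a^2}V_{xy}\,\delta_{uy}+\cO(\sigma^3).
\end{equation}
\end{lemma}

\begin{proof}
For these three variables, \eqref{poincare} applies with
\[
\Lambda=\|G\|^2,\qquad\Lambda=\|G\|^2\|D_x\|_{\HS},\qquad\Lambda=2\|G\|^3\|D_x\|,
\]
respectively. By \eqref{D} and \eqref{Gbound}, they differ from their means by $\cO(\sigma)$, $\cO(\sigma^2)$ and $\cO(\sigma^3)$. Conjugation by a diagonal matrix of signs preserves the law of $H$ and fixes $D_x$. Hence $\E G$ and $\E[GD_xG]$ are diagonal.

It remains to show that $\epsilon_x:=\E G_{xx}-1/a$ is $O(\sigma^2)$. We have just seen that $z-\tr D_xG=a-(P\epsilon)_x+\cO(\sigma^2)$. So \eqref{master} with $F=1$ and $y=x$ becomes
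\begin{equation}\label{mean}
a\epsilon_x=(\E G_{xx})\,(P\epsilon)_x+O(\sigma^2).
\end{equation}
Almost surely $\|G-G(\rho_a)\|\to0$, so Theorem \ref{thm:block} with $r=1$ gives $\max_x|G_{xx}-1/a|\to0$. By \eqref{Gbound} this convergence also holds in $L^1$. Thus $\max_x|\E G_{xx}|\le1$ for large $N$, and \eqref{mean} gives $(a-1)\max_x|\epsilon_x|=O(\sigma^2)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:wick}}

\paragraph{Step 1: Wick's recursion.}
By Lemma \ref{lem:conc}, $Y_{xy}=\cO(1)$, and the factor multiplying $F$ on the left of \eqref{master} equals
\[
aG_{xy}-\delta_{xy}+\cO(\sigma^2)=\frac\sigma aY_{xy}+\cO(\sigma^2).
\]
By \eqref{deriv} and the same lemma,
\[
\sum_wP_{xw}G_{wy}\,\partial_{xw}Y_{uv}
=\frac{a^2}\sigma\Big((GD_xG)_{uy}G_{xv}+\theta\,G_{ux}(GD_xG)_{vy}\Big)
=\frac\sigma aV_{xy}\,c_{xy,uv}+\cO(\sigma^2).
\]
Take $F=\prod_{l=1}^nY_{u_lv_l}$ in \eqref{master}, with $n\ge0$ fixed. Applying the product rule and dividing by $\sigma/a$, we find
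\begin{equation}\label{wick}
\E\Big[Y_{xy}\prod_{l=1}^nY_{u_lv_l}\Big]=V_{xy}\sum_{k=1}^nc_{xy,u_kv_k}\,\E\prod_{l\ne k}Y_{u_lv_l}+O(\sigma).
\end{equation}

\paragraph{Step 2: The variance.}
For $n=1$, \eqref{wick} gives $\E[Y_{wy}Y_{yw}]=(1+\theta\delta_{wy})V_{wy}+O(\sigma)$. Since $G=a^{-1}I+a^{-2}\sigma Y$, it follows that
\[
\E[G_{wy}G_{yw}]=\delta_{wy}\big(a^{-2}+O(\sigma)\big)+a^{-4}\sigma^2V_{wy}+O(\sigma^3).
\]
Insert this in \eqref{V} and use $P_{xy}\le\sigma^2$. The result is
\begin{equation}
V_{xy}=\sigma^{-2}P_{xy}+a^{-2}(PV)_{xy}+O(\sigma).
\end{equation}
By \eqref{Theta}, $\Theta$ solves the same equation with no error term. As $P$ is stochastic, subtracting gives
\[
(1-a^{-2})\max_{x,y}|V_{xy}-\Theta_{xy}|=O(\sigma).
\]
We may therefore replace $V$ by $\Theta$ in \eqref{wick}. By Wick's formula, the moments of the Gaussian variables $\Theta_{xy}^{1/2}W_{xy}$ satisfy the resulting recursion exactly. Induction on the number of factors proves the theorem.\qed

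\subsection{Proof of Theorem \ref{thm:main}}\label{sec:final}

We need first-order perturbation theory for a multiple eigenvalue. A proof is recalled in Appendix \ref{app}.

\begin{lemma}\label{lem:pert}
For $j\le q$ and Hermitian $K\to0$, we have $\lambda_j(\widetilde A-aI+K)=\lambda_j(QKQ^*)+O(\|K\|^2)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Let $\widetilde Y$ be the Hermitian part of $Y_S$. Since $\|G-G^*\|\le2\|G\|^2/N=\cO(\sigma^2)$, we have $\|\widetilde Y-Y_S\|=\cO(\sigma)$. By Theorem \ref{thm:wick}, all mixed moments of the entries of $\widetilde Y$ converge to those of $\Xi$. Both matrices are Hermitian, so these moments include complex conjugates. A Gaussian law is determined by its moments, and hence $\widetilde Y\to\Xi$ in law. It now suffices to show that the $j$-th coordinate of \eqref{rescaled} differs from $\xi_j:=\lambda_j(Q\widetilde YQ^*)$ by $o_\PP(1)$.

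Let $t=t_N$ be any tight sequence of real random variables, and put $\lambda=\rho_a+(1-a^{-2})\sigma t$. By Proposition \ref{prop:norm}, with probability tending to one, $\lambda$ and $\rho_a$ exceed $\|H\|$ by a fixed positive amount. The resolvent identity and $N^{-1}\le\sigma^2$ then give, in operator norm,
\[
G(\lambda)=G-(\lambda-\rho_a)\,G(\rho_a)^2+O_\PP(\sigma^2).
\]
By Theorem \ref{thm:block} and \eqref{s}, $(G(\rho_a)^2)_S\to(a^2-1)^{-1}I$. Consequently,
\[
G(\lambda)_S=\frac1aI+\frac\sigma{a^2}(\widetilde Y-tI)+o_\PP(\sigma),
\qquad
R(\lambda)=\widetilde A-aI+\sigma(\widetilde Y-tI)+o_\PP(\sigma).
\]
Lemma \ref{lem:pert} yields
\begin{equation}
\lambda_j(R(\lambda))=\sigma\big(\xi_j-t+o_\PP(1)\big),\qquad j\le q .
\end{equation}
By Lemma \ref{lem:count}, the left side is positive exactly when $\lambda_j(X)>\lambda$, that is, when the $j$-th coordinate of \eqref{rescaled} exceeds $t$. Taking $t=\xi_j\pm\epsilon$, we see that this coordinate lies in $(\xi_j-\epsilon,\xi_j+\epsilon]$ with probability tending to one, for every $\epsilon>0$.

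(ii) Since $(P^2)_{xx}=\sum_y\sigma_{xy}^4$, the limit $\widetilde\Theta_{ij}$ exists and equals $\widetilde\sigma_{ij}^2+g_{ij}+\delta_{ij}\chi_i$. For $y\ne m_i$ we have $\E|W_{m_iy}|^4=1+2/\beta$, and the term $y=m_i$ contributes only $O(\sigma^2)$ in the definitions of $\tau_i$ and $\chi_i$. Thus $\tau_i-\chi_i=(2/\beta)\chi_i$, so $H_{\rm Diag}$ has the law of $(\delta_{ij}\sqrt{\chi_i})\circ W_{\GbE_r}$. Adding the variances of the three independent Gaussian matrices shows that their sum has the law of $\Xi$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:pert}}\label{app}

If $q=r$, the identity is exact. Otherwise let $\Delta=a-a_{q+1}$ and suppose that $\|K\|\le\Delta/4$. The upper left $q\times q$ block of $B=U(\widetilde A-aI+K)U^*$ is $QKQ^*$, so $\lambda_j(B)\ge\lambda_j(QKQ^*)$ by interlacing. For $u\in\mathbb C^q$ and $v\in\mathbb C^{r-q}$, the cross term in the quadratic form of $B$ is at most
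\[
2\|K\||u||v|\le\frac{2\|K\|^2}\Delta|u|^2+\frac\Delta2|v|^2 .
\]
The lower right block of $B$ is at most $(\|K\|-\Delta)I$, and $\|K\|-\Delta/2\le-\|K\|$. Therefore, as quadratic forms,
\[
B\le\Big(QKQ^*+\frac{2\|K\|^2}\Delta I_q\Big)\oplus\big(-\|K\|I_{r-q}\big).
\]
The $q$ largest eigenvalues of the right side are those of its first block. Hence $\lambda_j(B)\le\lambda_j(QKQ^*)+2\|K\|^2/\Delta$.\qed

\end{document}
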